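\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof}\quad}

\begin{document}

\title{Level sets of multiple ergodic averages in rational bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the multifractal analysis of simple and multiple ergodic
averages from integer bases to rational bases $\theta=p/q$, such as
$3/2$, where digits cannot be chosen freely. We compute Hausdorff
dimensions of level sets, of the generic points of every ergodic
measure, and of sets of Mahler type. In particular, the numbers $\xi$
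for which $\xi\theta^k$ stays modulo one in a given arc of length
$1/\theta$ form a set of dimension zero. The main tool is an exact
entropy formula for $q$-adic slices.
\end{abstract}

\maketitle

\section{Introduction}

Let $p>q\ge2$ be coprime integers and let $\theta=p/q$. Following
Akiyama, Frougny and Sakarovitch \cite{AFS}, we call \emph{expansion}
of a real number $\xi\ge0$ a sequence of integers $z_k\ge0$ such that
$z_k\theta^{-k}\to\xi$ and
\begin{equation}\label{rec}
 qz_k=pz_{k-1}+a_k,\qquad a_k\in D=\{0,\dots,p-1\}\quad(k\ge1).
\end{equation}
The $a_k$ are the \emph{digits} of $\xi$. Every $\xi$ has an
expansion, unique outside a countable set. If $T$ denotes the shift on
$\Sigma=D^{\mathbb N}$, then
\begin{equation}\label{Pi}
 \xi\theta^k=z_k+\Pi(T^ka),\qquad\text{where }\
 \Pi(a)=\frac1q\sum_{k\ge1}a_k\theta^{-k}.
\end{equation}
We are interested in the level sets, in the variable $\xi$, of the
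multiple ergodic averages
$$\frac1n\sum_{k=1}^n\Phi(T^ka,T^{2k}a,\dots,T^{\ell k}a).$$
By (\ref{Pi}), the case $\ell=1$ contains the lacunary averages
$\frac1n\sum_{k\le n}f(\xi\theta^k)$ of periodic functions.

For $q=1$, the digits are the usual ones and fill the whole space
$\Sigma$. The case $\ell=1$ then goes back to Besicovitch and
Eggleston (see \cite{Bi}). The multifractal study of the case
$\ell\ge2$ was opened by Fan, Liao and Ma \cite{FLM}, who used Riesz
products, and was continued in \cite{KPS,PS,FSW,PSSS}; see the survey
\cite{Fan}. All these works build measures by choosing the digits one
after another with prescribed probabilities.

For $q\ge2$ this is impossible, since (\ref{rec}) imposes the residue
of $a_k$ modulo $q$. Among the $p^n$ words of length $n$, only about
$\theta^n$ begin an expansion with $z_0=0$, and they are selected by a
congruence modulo $q^n$. The same congruence lies behind Mahler's
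unsolved problem \cite{Ma} on the fractional parts of $\xi(3/2)^k$;
see \cite{Bu}. As far as we know, no level set of dimension strictly
between $0$ and $1$ has been computed in base $3/2$, even for
$\ell=1$. We shall see that the congruence costs exactly $\log q$
units of entropy per digit.

For a probability vector $r=(r_j)_{j\in\Z/p\Z}$, let
$H(r)=-\sum r_j\log r_j$, and let $B_r$ be the set of $\xi\ge0$ such
that for every $j$,
$$\lim_{n\to\infty}\frac1n\#\{k\le n:\ a_k+a_{2k}+\dots+a_{\ell k}
 \equiv j\bmod p\}=r_j.$$

\begin{theorem}\label{Multiple}
For every $\ell\ge1$ and every $r$, we have
$$\dim_HB_r\ge1-\frac{\log p-H(r)}{\ell\log\theta},$$
with equality whenever $\max_jr_j\le\theta^\ell/p$.
\end{theorem}

The last condition is void as soon as $\theta^\ell\ge p$. In base
$3/2$ we thus get the whole spectrum for every $\ell\ge3$. Putting
formally $p=2$ and $q=1$ gives back the first theorem of \cite{FLM}.

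Next, let $\varphi:D^2\to\mathbb R$ and $s\in\mathbb R$. By
\cite{FSW}, the system
$\psi(i)^2=\sum_je^{s\varphi(i,j)}\psi(j)$ has a unique positive
solution, which is analytic in $s$. Put
$$P_\varphi(s)=\log\sum_j\psi(j),\qquad
 \pi(i)=\psi(i)e^{-P_\varphi(s)},\qquad
 \rho(i,j)=e^{s\varphi(i,j)}\psi(j)\psi(i)^{-2}.$$

\begin{theorem}\label{Double}
Suppose that $\max\pi\cdot\max\rho<q^{-2}$, which is true for small
$|s|$. Then
$$\dim_H\Bigl\{\xi:\frac1n\sum_{k=1}^n\varphi(a_k,a_{2k})\to
 P_\varphi'(s)\Bigr\}
 =\frac{P_\varphi(s)-sP_\varphi'(s)-2\log q}{2\log\theta}.$$
\end{theorem}

The next two results carry no restriction of range. For a
$T$-invariant probability measure $\mu$ on $\Sigma$, with entropy
$h(\mu)$, let $G_\mu$ be the set of $\xi$ such that
$\frac1n\sum_{k<n}\delta_{T^ka}\to\mu$. We write $x^+=\max(x,0)$. The
following is the counterpart of Bowen's theorem on generic points
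\cite{Bo}.

\begin{theorem}\label{Generic}
For every ergodic measure $\mu$, we have
$$\dim_HG_\mu=\frac{(h(\mu)-\log q)^+}{\log\theta}.$$
The inequality $\ge$ holds for every invariant measure.
\end{theorem}

\begin{theorem}\label{Arc}
Let $I\subset\mathbb R/\Z$ be an arc of length $|I|=j/p$, where
$j\in\{1,\dots,p-1\}$. The set of $\xi\ge0$ such that
$\xi\theta^k\bmod1\in I$ for a set of $k$ of density one has Hausdorff
dimension
$$\Bigl(1+\frac{\log|I|}{\log\theta}\Bigr)^+.$$
In particular, if $I$ is any arc with $|I|\le1/\theta$, then
$$\dim_H\{\xi\ge0:\ \xi\theta^k\bmod1\in I\text{ for all }k\}=0.$$
\end{theorem}

The last set is known to contain no positive number when $|I|<1/p$
\cite{FLP}, and Mahler's argument shows that it is countable when
$|I|<1/q$. Theorem \ref{Arc} reaches the length $q/p$. This is $2/3$
in base $3/2$, and $100/101$ in base $101/100$.

Finally, let $f$ be a H\"older function on $\mathbb R/\Z$. Denote by
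$P_f(s)$ the topological pressure of $sf\circ\Pi$ on $\Sigma$, and by
$m_f(s)$ the maximum of $\int sf\circ\Pi\,d\mu$ over invariant
measures.

\begin{theorem}\label{Lacunary}
{\rm(i)} Suppose that $P_f(s)\ge m_f(s)+\log q$, which is true when
$|s|(\max f-\min f)\le\log\theta$. Then
$$\dim_H\Bigl\{\xi:\frac1n\sum_{k=1}^nf(\xi\theta^k)\to P_f'(s)\Bigr\}
 =\frac{P_f(s)-sP_f'(s)-\log q}{\log\theta}.$$
{\rm(ii)} If $f(0)=\max f$, then for every $s\ge0$,
$$\lim_{n\to\infty}\frac1n\log\int_0^1
 e^{s\sum_{k\le n}f(\xi\theta^k)}d\xi
 =\max\{P_f(s)-\log p,\ sf(0)-\log\theta\}.$$
\end{theorem}

We do not determine the level sets outside the ranges stated above,
where non-ergodic measures spoil our upper bound. Nor do we settle
Mahler's problem, which asks whether a certain countable set is empty.

The proofs are based on an entropy formula (Theorem \ref{Entropy}): if
the congruence leaves any entropy to a stationary ergodic process of
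digits, then it removes exactly $\log q$. A linear inequality between
such partial and total entropies of solenoid automorphisms is due to
Einsiedler and Lindenstrauss \cite{EL}. The formula is a $q$-adic and
relative analogue of the theorems of Hochman \cite{Ho} and
Jordan--Rapaport \cite{JR} on self-similar systems of the line, and it
plays the part which the theorem of Shmerkin \cite{Sh} and Wu
\cite{Wu} plays for $\times2$ and $\times3$. We borrow from \cite{Ho}
the idea of locating the lost entropy of a truncated sum at finer
scales, and from Furstenberg \cite{Fu} the passage from slices to
stationary processes. Our proof uses no inverse theorem. The lower
bounds must hold in one prescribed slice rather than in almost every
slice. We get them from a second application of the formula, to random
walks on the tree of expansions.

\section{Expansions in base $p/q$}

For a word $u=u_1\cdots u_n$, put $[u]=\sum_ku_kq^{k-1}p^{n-k}$.
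Iterating (\ref{rec}) gives
$$q^nz_n=p^nz_0+[a_1\cdots a_n].$$
The residue of $[u]$ modulo $p^n$ determines $u_n$, then $u_{n-1}$,
and so on. Thus reading the digits by blocks of length $b$ gives again
a recursion (\ref{rec}), with $p^b$, $q^b$ and digits $[w]$,
$w\in D^b$, which are distinct modulo $p^b$.

Give each integer $z'$ the parent $\lfloor z'/\theta\rfloor$. The
solutions of (\ref{rec}) are then the paths going from parent to
child. A word $u\in D^n$ is \emph{admissible from} $z\in\Z$ if $q^n$
divides $p^nz+[u]$, and the quotient is called its \emph{end}. The
ends are the descendants of $z$ at depth $n$. They form an interval of
integers, and each of them determines its word. In the ring
$\Z_q=\varprojlim\Z/q^n\Z$ define, for finite or infinite words,
$$\zeta(a)=-\sum_{k\ge1}a_kq^{k-1}p^{-k}.$$
Then $u\in D^n$ is admissible from $z$ if and only if
$\zeta(u)\equiv z\bmod q^n$, and along a path we have
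$z_k=\zeta(T^ka)$. So the expansions with a given $z_0$ form the slice
$\zeta^{-1}(z_0)$ of $\Sigma$.

By (\ref{Pi}), the numbers with given $z_0,a_1,\dots,a_n$ lie in an
interval of length $O(\theta^{-n})$, and an interval of length
$\theta^{-n}$ meets a bounded number of these cylinders. Hence
Hausdorff dimensions can be computed in the space of expansions, a
cylinder of length $n$ having diameter $\theta^{-n}$. For upper bounds
we may fix $z_0$.

\section{An entropy formula}

In this section, $D$ is any finite set of integers which are distinct
modulo $p$. Let $(a_k,\eta_k)_{k\in\Z}$ be a stationary process with
values in $D\times\A$, where $\A$ is finite. We call $\eta$ the
environment, and we still write $T$ for the shift. Let
$z_k=\zeta(a_{k+1}a_{k+2}\cdots)$, and let $\F_k$ be generated by all
the $\eta_j$ and by the $a_j$ with $j\le k$. Put
$$h=H(a_1\mid\F_0),\qquad \bar h=H(a_1\mid\F_0,z_0).$$

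\begin{theorem}\label{Entropy}
If the process is ergodic, then $\bar h=(h-\log q)^+$.
\end{theorem}

Invariant events belong to $\F_0$ up to null sets. So for a general
stationary process, whose ergodic components have entropies
$h_\omega$, the theorem gives
\begin{equation}\label{dec}
 \bar h=\int(h_\omega-\log q)^+d\omega .
\end{equation}

Assume ergodicity, and let $Q$ be a divisor of $q$ which is coprime to
$q/Q$. In $\Z_Q$, the number $\theta^{-1}$ is $Q$ times a unit.
Consider the information functions
$$i_j=-\log\mathbb P(a_1\mid\F_0,\,z_0\bmod Q^j)\qquad(j\ge0).$$
They converge in $L^1$ by the martingale theorem, and
$h^{(j)}=h-\E i_j$ increases to a limit $h_Q\le h$. We have
$h_q=h-\bar h$. Let $X_n^Q$ be the entropy of the conditional law of
$z_0\bmod Q^n$ given $\F_0$, viewed as a random variable.

\begin{lemma}\label{SMB}
We have $H(z_0\bmod Q^n\mid\F_0)=h^{(1)}+\dots+h^{(n)}$, and so
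$h_Q\le\log Q$. Moreover, $X^Q_n/n\to h_Q$ in $L^1$.
\end{lemma}

\pf The residue $z_0\bmod Q^n$ is a function of $a_1,\dots,a_n$. Given
$a_1,\dots,a_k$, it carries the same information as
$z_k\bmod Q^{n-k}$. By the chain rule,
$$-\log\mathbb P(z_0\bmod Q^n\mid\F_0)
 =\sum_{k=0}^{n-1}(i_0-i_{n-k})\circ T^k .$$
Taking expectations gives the first assertion. By the mean ergodic
theorem, this sum divided by $n$ tends to $h_Q$ in $L^1$. Its
conditional expectation given $\F_0$ is $X_n^Q$. $\Box$

\begin{lemma}\label{Saturation}
If $Q>1$ and $h_Q<h$, then $Q=Q_1Q_2$, where $Q_1>1$ is a prime power
coprime to $Q_2$, and $h_Q\ge\log Q_1+h_{Q_2}$.
\end{lemma}

\pf Fix $m\ge2$ and let $n$ be large. In $\Z_Q$ we have
$$z_0=Y+W,\qquad Y=-p^{-n}[a_1\cdots a_n],\qquad W=\theta^{-n}z_n .$$
For $t\ge n$, let $Y_t,W_t\in\{0,\dots,Q^t-1\}$ be the residues of $Y$
and $W$ modulo $Q^t$. Write
$$Y=Y_t+\theta^{-t}U,\qquad W=W_t+\theta^{-t}V,$$
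and regard $U,V$ as elements of $\Z/Q^m\Z$. Note that $W_t$ is a
function of $a_{n+1},\dots,a_t$. So the $\sigma$-algebra $\HH_t$
generated by $\F_0$, $Y_t$ and $W_t$ is contained in $\F_t$.

Since $|[a_1\cdots a_n]|=O(p^n)$, there is an integer $L$, independent
of $m$ and $n$, such that $Y_{Ln}$ determines $a_1,\dots,a_n$. For
$N=Ln+m$, the mutual information between the two groups of digits is
\begin{equation}\label{indep}
 I(a_1\cdots a_n;\,a_{n+1}\cdots a_N\mid\F_0)
 =H(a_{n+1}\cdots a_N\mid\F_0)-(N-n)h=o(n),
\end{equation}
because $H(a_1\cdots a_k\mid\eta)=kh+o(k)$. We make three estimates.

First, $Y\equiv z_0\bmod Q^n$. Hence, by (\ref{indep}) and Lemma
\ref{SMB},
\begin{align*}
 \sum_{t=n}^{Ln-1}H(U\bmod Q\mid\HH_t)
 &\ge H(Y_{Ln}\mid\F_0,Y_n,a_{n+1}\cdots a_N)\\
 &\ge H(a_1\cdots a_n\mid\F_0,a_{n+1}\cdots a_N)-H(Y_n\mid\F_0)\\
 &\ge n(h-h_Q)-o(n).
\end{align*}
Each term is at most $\log Q$. So a positive proportion of the terms
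are at least $\gamma=(h-h_Q)/(2L)$.

Second, let $M_t=I(Y_t;W_t\mid\F_0)$. The chain rule gives
$I(U;V\mid\HH_t)\le M_{t+m}-M_t$. By (\ref{indep}), the sum of these
quantities over $n\le t<Ln$ is at most $mM_N=o(n)$.

Third, by Lemma \ref{SMB},
\begin{equation}\label{upper}
 H(U+V\mid\HH_t)\le H(z_0\bmod Q^{t+m}\mid\F_0,\,z_0\bmod Q^t)\le mh_Q,
\end{equation}
whereas
$$H(U+V\mid\HH_t,U)\ge H(z_n\bmod Q^{t-n+m}\mid\F_n,\,z_n\bmod Q^{t-n})
 \ge mh^{(t-n)} .$$
Thus $I(U;U+V\mid\HH_t)\to0$ when $t-n\to\infty$.

We can therefore choose $t=t(n)$ such that, as $n\to\infty$,
$$H(U\bmod Q\mid\HH_t)\ge\gamma,\qquad
 I(U;V\mid\HH_t)\to0,\qquad I(U;U+V\mid\HH_t)\to0 .$$
Let $\alpha,\beta,\lambda$ be the conditional laws of $U$, $V$ and
$U+V$ given $\HH_t$. By Pinsker's inequality, the law of $U+V$ given
$\HH_t$ and $U=u$ is on average close in total variation both to
$\beta*\delta_u$ and to $\lambda$. It follows that
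$$\E\sum_{u,u'}\alpha(u)\alpha(u')\,
 \|\lambda*\delta_{u-u'}-\lambda\|\to0 .$$
There is $c>0$, depending only on $\gamma$ and $Q$, such that with
probability at least $c$, the pairs with $u\not\equiv u'\bmod Q$ have
$\alpha\otimes\alpha$-measure at least $c$. So, with probability at
least $c/2$, we have $\|\lambda*\delta_v-\lambda\|=o(1)$ for some
$v\not\equiv0\bmod Q$. Such a $v$ is not divisible by one of the
maximal prime powers $Q_1$ in $Q$, and then the group generated by $v$
contains the subgroup $\Gamma$ of order $Q_1^{m-1}$. As $m$ is fixed,
$\lambda$ is $o(1)$-close to its average over $\Gamma$.

Consequently, for large $n$, there are a factorization $Q=Q_1Q_2$ and
an event $A\in\HH_t$ of probability at least $c/(2Q)$ on which
$$H(\lambda)\ge(m-1)\log Q_1+H(\lambda\bmod Q_2^m)-1 .$$
Given $\F_t$, the variable $U+V$ is a translate of $z_t\bmod Q^m$. By
the concavity of entropy,
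$$H(\lambda)\ge\E(X^Q_m\circ T^t\mid\HH_t),\qquad
 H(\lambda\bmod Q_2^m)\ge\E(X^{Q_2}_m\circ T^t\mid\HH_t).$$
Use the second bound on $A$ and the first one off $A$. By
(\ref{upper}) and Lemma \ref{SMB}, we get as $m\to\infty$
$$h_Q\ge\frac{\E H(\lambda)}m\ge
 \mathbb P(A)(\log Q_1+h_{Q_2})+(1-\mathbb P(A))h_Q-o(1).$$
The lower bound for $\mathbb P(A)$ does not depend on $m$, and some
factorization occurs for infinitely many $m$. The lemma follows.
$\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{Entropy}}\quad We show by
induction that $h_Q=\min(h,\log Q)$. This is clear for $Q=1$, and the
inequality $\le$ always holds. If $Q>1$ and $h_Q<h$, Lemma
\ref{Saturation} gives $h_{Q_2}<h$. Hence $h_{Q_2}=\log Q_2$ and
$h_Q\ge\log Q$. It remains to take $Q=q$. $\Box$

\section{Counting admissible words}

We return to $D=\{0,\dots,p-1\}$. Fix $b\ge1$ and cut the digit
sequences into blocks $w_1,w_2,\ldots\in D^b$. A sequence of maps
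$\eta_i:\Sigma\to\A$ is a \emph{predictable environment} if, for every
$j$ and all large $i$, the value of $\eta_{i+j}$ depends only on
$w_1,\dots,w_i$.

\begin{lemma}\label{Up}
For infinitely many $n$, let $S_n$ be a nonempty set of expansions with
the same $z_0$, no two of which share their first $n$ blocks. Let
$\eta$ be predictable. Pick $a\in S_n$ and $0\le k<n$ uniformly, and
suppose that the law of $(w_{k+i},\eta_{k+i})_{i\ge1}$ converges. Then
the limit is stationary, and the entropies $h_\omega$ of its ergodic
components, relative to the environment, satisfy
$$\limsup\frac1n\log\#S_n\le\int(h_\omega-b\log q)^+d\omega .$$
\end{lemma}

\pf Fix $j$, and let $C_k$ be the list formed by
$w_{k-j+1},\dots,w_k$, by $\eta_{k-j},\dots,\eta_{k+j}$ and by
$z_{kb}\bmod q^{bj}$. Since $z_0$ is fixed, $C_k$ is a function of
$w_1,\dots,w_k$ for large $k$. Hence, for the uniform law on $S_n$,
$$\log\#S_n=\sum_{k<n}H(w_{k+1}\mid w_1,\dots,w_k)
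 \le\sum_{j\le k<n}H(w_{k+1}\mid C_k)+O_j(1).$$
On the other hand, $z_{kb}=\zeta(w_{k+1}w_{k+2}\cdots)$, so $C_k$ is a
fixed function of the blocks and the environment near $k$. Conditional
entropy is concave in the joint law. Therefore the upper limit is at
most $H(w_1\mid C_0)$, computed for the two-sided limit process. Let
$j\to\infty$ and apply (\ref{dec}) in base $p^b/q^b$. $\Box$
\medskip

Now let $(\kappa_\eta)_{\eta\in\A}$ be probability measures on $D^b$.
For $\boldsymbol\eta\in\A^n$ and $u=w_1\cdots w_n$, define the
\emph{discrepancy} of $u$ and the excess entropy by
$$\Delta(u)=\frac1n\sum_{\eta,w}\Bigl|\sum_{i:\,\eta_i=\eta}
 \bigl(1_{\{w_i=w\}}-\kappa_\eta(w)\bigr)\Bigr|,\qquad
 \mathsf H(\boldsymbol\eta)=\sum_{i=1}^n\bigl(H(\kappa_{\eta_i})-b\log q\bigr).$$
We have $\Delta\le2$, and changing one block changes $\Delta$ by at
most $2/n$. The discrepancy of a concatenation is at most the weighted
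mean of the discrepancies of its pieces.

\begin{lemma}\label{Residue}
Suppose that $H(\kappa_\eta)\ge b\log q$ for all $\eta$. If $u$ has
law $\kappa_{\eta_1}\otimes\dots\otimes\kappa_{\eta_n}$, then,
uniformly in $\boldsymbol\eta$,
$$H(\zeta(u)\bmod q^{bn})\ge nb\log q-o(n).$$
\end{lemma}

\pf For $\boldsymbol\eta\in\A^{\Z}$, draw the blocks $w_i$
independently with laws $\kappa_{\eta_i}$, and put
$$I_j(\boldsymbol\eta)=H(w_1)-H(w_1\mid z_0\bmod q^{bj}).$$
These functions are continuous and nondecreasing in $j$. As in Lemma
\ref{SMB}, the entropy to be estimated equals
$\sum_{k<n}I_{n-k}(T^k\boldsymbol\eta)$. If $\boldsymbol\eta$ has an
ergodic law $\nu$, then the joint process is ergodic with
$h\ge b\log q$. So $\int I_j\,d\nu\to h-\bar h=b\log q$ by Theorem
\ref{Entropy}. By ergodic decomposition, this limit holds for every
invariant $\nu$, and it is uniform in $\nu$ by Dini's theorem. Thus,
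given $\eps>0$, there is $j$ such that all sufficiently long Birkhoff
averages of $I_j$ exceed $b\log q-\eps$. $\Box$
\medskip

Some integers have very few descendants for a long time, and we must
avoid them. Fix an integer $C\ge1+2\theta/(\theta-1)$. The number
$v_n$ of descendants of $0$ at depth $n$ satisfies
$v_{n+1}=\lceil\theta v_n\rceil$. Fix $R$ with $v_R\ge2C+1$, and call
the multiples of $q^R$ \emph{regular}. A regular integer has $v_R$
descendants at depth $R$. Since $v$ consecutive integers have at least
$\lfloor\theta v\rfloor$ children, it has at least $2C+1+n-R$
descendants at depth $n\ge R$.

\begin{proposition}\label{Low}
Suppose that $H(\kappa_\eta)>b\log q$ for all $\eta$, and let
$\eps>0$. There are arbitrarily large $n$ such that for every
$\boldsymbol\eta\in\A^n$ and every regular $z$, at least
$\exp(\mathsf H(\boldsymbol\eta)-\eps n)$ words of $n$ blocks are
admissible from $z$, have a regular end, and satisfy $\Delta\le\eps$.
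\end{proposition}

\pf We may take $\eps$ small. Call a word \emph{good} for $z$ if it
has the three stated properties. This depends only on $z$ modulo
$q^{m+R}$, where $m$ is the length of the word.
\smallskip

\emph{Step 1. For some large $m$ and every $\boldsymbol\eta$, all but a
proportion $\eps$ of the regular classes modulo $q^{m+R}$ have at least
$\exp(\mathsf H(\boldsymbol\eta)-\eps m)$ good words of length $m$.}

Let $B\ge\max(R,2C)$ be a multiple of $b$, and cut a word of length
$m=B+N$ into \emph{groups} of $B$ digits. We reserve the first group.
On the last $N$ digits, consider the law $\kappa'$ obtained from the
product of the $\kappa_{\eta_i}$ by overwriting the first $2C$ digits
of each group with the buffer $0^C(p-1)^C$. This costs at most
$2C\log p$ of entropy per group. Fix $B$ so large that Lemma
\ref{Residue} applies to the groups, and that, for large $N$, the set
$\mathcal T$ of words $u$ with
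$$\Delta(u)\le\eps/2,\qquad
 0<\kappa'(u)\le q^{-N}\exp(-\mathsf H(\boldsymbol\eta)+\eps m/2)$$
has $\kappa'(\mathcal T)\ge3/4$. This is possible by the law of large
numbers, uniformly in $\boldsymbol\eta$.

Let $G$ be the set of residues $x$ modulo $q^N$ such that
$\kappa'\{u\in\mathcal T:\zeta(u)\equiv x\}\ge q^{-N}/4$. Then
$\kappa'(\zeta\in G)\ge1/2$, so Lemma \ref{Residue} gives
$\#G\ge q^Ne^{-o(N)}$. Each $x\in G$ comes from at least
$\frac14\exp(\mathsf H(\boldsymbol\eta)-\eps m/2)$ words of
$\mathcal T$.

The map $\zeta$ is linear in the digits and identifies
$\{0,\dots,q-1\}^N$ with the residues modulo $q^N$. In such a product
space, the Hamming $\delta N$-neighborhood of a set of density
$e^{-o(N)}$ has density $1-o(1)$ for any fixed $\delta>0$, by the
bounded differences inequality \cite{McD}. So all but a proportion
$o(1)$ of the residues have the form
\begin{equation}\label{blow}
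 x+\zeta(c),\qquad x\in G,\quad |c_k|<q,\quad
 \#\{k:c_k\ne0\}\le\delta N .
\end{equation}

For regular $z$, let $z^*$ be the $(C+1)$-th smallest descendant of $z$
at depth $B$. All integers within distance $C$ of $z^*$ are also
descendants of $z$ at this depth. The word leading to $z^*$ depends
only on $z\bmod q^B$. So $z^*$ is uniform modulo $q^N$ when $z$ is
uniform among the regular classes. We may thus assume that $z^*$ has
the form (\ref{blow}).

Take $u\in\mathcal T$ with $\zeta(u)\equiv x$. The recursion
$q\tilde z_k=p\tilde z_{k-1}+u_k+c_k$, started from
$\tilde z_0=z^*$, stays in $\Z$ up to $k=N$. Let $z_N$ be the largest
regular integer not exceeding $\tilde z_N$, and let
$z_{N-1},\dots,z_0$ be its ancestors. The carries
$\gamma_k=z_k-\tilde z_k$ and the true digits $u'_k$ satisfy
$$\gamma_{k-1}=\Bigl\lfloor\frac{u_k+c_k+q\gamma_k}p\Bigr\rfloor,\qquad
 u'_k=u_k+c_k+q\gamma_k-p\gamma_{k-1}.$$
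Hence $|\gamma_{k-1}|\le2+|\gamma_k|/\theta$, and $|\gamma_k|\le C$ for
$k\le N-O(1)$. In particular $z_0$, and so $z_N$, descends from $z$.

Where $c_k=0$, the digit $p-1$ turns a carry $\gamma$ into
$\lceil\gamma/\theta\rceil$, and the digit $0$ turns it into
$\lfloor\gamma/\theta\rfloor$. Read from right to left, an unmodified
buffer therefore makes the carry first nonnegative and then zero. So,
apart from the last $O(1)$ groups, $u'$ agrees with $u$ on every group
such that $c$ vanishes on it and on the next one. At most
$2\delta N+O(1)$ groups are altered. If $\delta$ is small and $N$ is
large, the word leading from $z$ to $z_N$ is good. Finally, distinct
words $u$ give distinct $\tilde z_N$, so the map $u\mapsto z_N$ is at
most $q^R$-to-one. This proves Step 1.
\smallskip

\emph{Step 2. A random walk.} Fix such an $m$, so large that every
regular integer has at least two regular descendants at depth $m$ and
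that $\exp(\mathsf H(\boldsymbol\eta)-\eps m)\ge2$ for all
$\boldsymbol\eta\in\A^{m/b}$. Given environments
$\boldsymbol\eta_1,\boldsymbol\eta_2,\ldots\in\A^{m/b}$, we walk on the
regular integers $q^Ry_i$ by words of length $m$. If the class of
$q^Ry_{i-1}$ is not exceptional for $\boldsymbol\eta_i$ in Step 1, we
pick $u_i$ uniformly among the good words. Otherwise we pick it
uniformly among all admissible words with a regular end. Then
$$q^my_i=p^my_{i-1}+d_i,\qquad d_i=[u_i]/q^R .$$
The possible values of $d_i$ are integers, distinct modulo $p^m$. Given
the past, $d_i$ is uniform on a set
$\mathcal D(\boldsymbol\eta_i,y_{i-1}\bmod q^m)$ with at least two
elements.

We claim that for large $t$, the expected proportion of exceptional
steps among the first $t$ is at most $2\eps$, whatever the starting
point and the environments. Suppose not. Average the laws of
$(d_i,\boldsymbol\eta_i)$ over $t$ shifts along a sequence of
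counterexamples, and pass to a limit. We obtain a stationary process in
base $p^m/q^m$ whose first step is exceptional with probability at
least $2\eps$. Since $y_0$ is a continuous function of
$d_1,d_2,\dots$, the rule of the walk passes to the limit: given $\F_0$
and $y_0$, the digit $d_1$ is uniform on
$\mathcal D(\boldsymbol\eta_1,y_0\bmod q^m)$. Thus
$$\bar h=H(d_1\mid\boldsymbol\eta_1,\,y_0\bmod q^m),$$
and almost every ergodic component has $\bar h\ge\log2$. Theorem
\ref{Entropy} yields
$$\bar h+\log q^m=h\le H(d_1\mid\boldsymbol\eta_1)
 \le H(y_0\bmod q^m\mid\boldsymbol\eta_1)+\bar h .$$
So $y_0\bmod q^m$ is uniform given $\boldsymbol\eta_1$, and the first
step is exceptional with probability at most $\eps$. This contradiction
proves the claim.

With probability at least $1/2$, there are then at most $4\eps t$
exceptional steps. In that case the word $u_1\cdots u_t$ has
discrepancy at most $9\eps$, and its probability is at most
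$$\exp\Bigl(-\sum_{i\le t}\mathsf H(\boldsymbol\eta_i)
 +\eps(1+4\log p)mt\Bigr).$$
Counting these words gives the proposition, with a multiple of $\eps$
in place of $\eps$. $\Box$

\section{Proofs of Theorems \ref{Multiple} and \ref{Double}}

\begin{lemma}\label{Transfer}
Let $\eta$ be a predictable environment and let $\beta\ge b\log q$. Put
$\sigma=(\beta-b\log q)/(b\log\theta)$.

{\rm(i)} If $0<\kappa_\eta(w)\le q^{-b}$ for all $\eta$ and $w$, then
the set of $\xi$ such that
$\liminf-\frac1n\sum_{i\le n}\log\kappa_{\eta_i}(w_i)\le\beta$ has
dimension at most $\sigma$.

{\rm(ii)} Suppose that $H(\kappa_\eta)>b\log q$ for all $\eta$, and
that $\Delta(w_1\cdots w_n)\to0$ implies
$\frac1n\sum_{i\le n}H(\kappa_{\eta_i})\to\beta$. Then the set of $\xi$
such that $\Delta(w_1\cdots w_n)\to0$ has dimension at least $\sigma$.
\end{lemma}

\pf (i) Let $S_n$ contain one representative of each cylinder of $n$
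blocks in which the $n$-th average can be at most $\beta+\eps$. For a
limit process as in Lemma \ref{Up}, put
$\beta_\omega=-\E_\omega\log\kappa_{\eta_1}(w_1)$. We have
$h_\omega\le H_\omega(w_1\mid\eta_1)\le\beta_\omega$ and
$\beta_\omega\ge b\log q$. Hence
$$\int(h_\omega-b\log q)^+d\omega\le\int(\beta_\omega-b\log q)\,d\omega
 \le\beta+\eps-b\log q .$$
Thus $\#S_n\le\exp(n(\beta+2\eps-b\log q))$ for large $n$. Our set is
covered by the corresponding cylinders with $n\ge n_0$, for every
$n_0$, and the bound follows.

(ii) Let $n_t$ be given by Proposition \ref{Low} for $\eps=1/t$. Start
from $z_0=0$ with a run of zero blocks. At stage $t$, append many words
of $n_t$ blocks in succession, each chosen uniformly among those which
the proposition provides for the current end and environment. Make the
initial run and each stage so long that the environment of any word of
the next stage is determined by the digits preceding it, and that
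$n_{t+1}$ is at most $1/t$ times the number of blocks already written.
Along every resulting expansion the discrepancy tends to $0$, and the
cylinder of $n$ blocks has probability at most
$\exp(-n(\beta-b\log q)+o(n))$. Billingsley's theorem \cite{Bi} gives
the lower bound. $\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{Multiple}}\quad Take $b=\ell$ and
$\eta_i=a_i+a_{2i}+\dots+a_{(\ell-1)i}\bmod p$. This environment is
predictable, and $a_{\ell i}$ is the last digit of $w_i$. Define
$$\kappa_\eta(x_1\cdots x_\ell)=p^{1-\ell}\,r_{\eta+x_\ell},\qquad
 \beta=(\ell-1)\log p+H(r).$$
Every $\kappa_\eta$ has entropy $\beta$, and $\Delta\to0$ implies
$\xi\in B_r$. If $\beta>\ell\log q$, Lemma \ref{Transfer}(ii) gives the
lower bound. Otherwise there is nothing to prove.

The condition $\max r_j\le\theta^\ell/p$ means that
$\kappa_\eta\le q^{-\ell}$. It remains true for the positive vector
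$r'_j=(1-\delta)r_j+\delta/p$. For the measures $\kappa_\eta$
associated with $r'$, the averages in Lemma \ref{Transfer}(i) converge
on $B_r$ to $(\ell-1)\log p-\sum r_j\log r_j'$. Letting $\delta\to0$
gives the upper bound. $\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{Double}}\quad We use the measures
of \cite{KPS,FSW}: take $b=2$, $\eta_i=a_i$ and
$\kappa_\eta(x,y)=\pi(x)\rho(\eta,y)<q^{-2}$. With
$A_n=\frac1n\sum_{k\le n}\log\psi(a_k)$, we have
\begin{equation}\label{tel}
 -\frac1n\sum_{i\le n}\log\kappa_{\eta_i}(w_i)
 =P_\varphi(s)-\frac sn\sum_{k\le n}\varphi(a_k,a_{2k})+2(A_n-A_{2n}).
\end{equation}
Since $A_n$ is bounded, $\liminf(A_n-A_{2n})\le0$. So Lemma
\ref{Transfer}(i) gives the upper bound.

Suppose now that $\Delta\to0$. The row vector $F_n$ of the frequencies
of the digits in $a_1\cdots a_n$ satisfies
$F_{2n}=\frac12(\pi+F_n\rho)+o(1)$. By contraction, $F_n$ tends to the
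solution of $2F=\pi+F\rho$. Hence the averages of $\varphi$ tend to
$Fg$, where $g(i)=\sum_j\rho(i,j)\varphi(i,j)$. Let
$\chi=\partial_s\log\psi$. Differentiating the system which defines
$\psi$ gives $g=2\chi-\rho\chi$, so that
$Fg=\pi\chi=P_\varphi'(s)$. Thus $\xi$ lies in the level set. Moreover
$A_n$ converges, so by (\ref{tel}) the averages of
$H(\kappa_{\eta_i})$ tend to $P_\varphi(s)-sP_\varphi'(s)$. Lemma
\ref{Transfer}(ii) completes the proof. $\Box$

\section{Proofs of Theorems \ref{Generic}, \ref{Arc} and \ref{Lacunary}}

For an invariant measure $\mu=\int\mu_\omega\,d\omega$ on $\Sigma$,
written as a mixture of its ergodic components, put
$\bar h(\mu)=\int(h(\mu_\omega)-\log q)^+d\omega$.

\begin{lemma}\label{Cover}
Let $\mathcal M$ be a nonempty closed convex set of invariant measures.
The set of $\xi$ whose empirical measures
$\frac1n\sum_{k<n}\delta_{T^ka}$ have a limit point in $\mathcal M$ has
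dimension at most $\sup_{\mathcal M}\bar h/\log\theta$.
\end{lemma}

\pf Let $c>\sup_{\mathcal M}\bar h$, and metrize weak convergence by a
norm. Let $N(n,\eps)$ count the cylinders of length $n$ containing an
expansion whose $n$-th empirical measure is within $\eps$ of
$\mathcal M$. Suppose that for every $\eps$ we had $N(n,\eps)>e^{cn}$
for infinitely many $n$. Then Lemma \ref{Up}, with $b=1$ and a constant
environment, applied along a sequence on which $\eps\to0$, would give
$\mu\in\mathcal M$ with $\bar h(\mu)\ge c$. So for some $\eps$ we have
$N(n,\eps)\le e^{cn}$ for all large $n$. These cylinders provide the
required coverings. $\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{Generic}}\quad The upper bound is
Lemma \ref{Cover} with $\mathcal M=\{\mu\}$. For the lower bound, let
$\mu$ be invariant with $h(\mu)>\log q$. Repeat the construction of
Lemma \ref{Transfer}(ii) without environment, using at stage $t$ the
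block length $b=t$ and the law $\kappa$ of $a_1\cdots a_t$ under $\mu$.
We also make each stage so long that the words of the next stage have
negligible length. The notion of regular integer does not depend on
$b$, and $H(\kappa)\ge t\,h(\mu)$. In a word of discrepancy at most
$1/t$, any fixed word $v$ has frequency $\mu(v)+O(|v|/t)$. So the
empirical measures converge to $\mu$, uniformly on the resulting
expansions, and their cylinders of length $n$ have probability at most
$\exp(-n(h(\mu)-\log q)+o(n))$. We conclude by Billingsley's theorem.
$\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{Arc}}\quad Let $\mathcal M$ be the
set of invariant measures carried by $\{\Pi\bmod1\in\bar I\}$. We show
that their maximal entropy is $\log j$.

If $\mu$ is ergodic with positive entropy, then $\Pi$ has no atom.
Indeed, suppose that $A=\{\Pi=x\}$ has positive measure. Almost every
pair $(a,a')\in A\times A$ returns to $A\times A$ at arbitrarily large
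times $n$. At such times $[a_1\cdots a_n]=[a'_1\cdots a'_n]$. Hence
$a=a'$, which is impossible since $\mu$ has no atom.

Now $\Pi(a)=a_1/p+\Pi(Ta)/\theta$. Given $Ta$, at most $j$ values of
$a_1$ put $\Pi(a)$ in the interior of $I$, and at least $j$ put it in
$\bar I$. The first fact gives $h(\mu)=H(a_1\mid Ta)\le\log j$ for
every ergodic $\mu\in\mathcal M$. By the second, any sequence can be
preceded by at least $j^n$ words of length $n$ in such a way that the
first $n$ values of $\Pi\circ T^k$ lie in $\bar I$. Averaging over
these words and their shifts gives, in the limit, a measure in
$\mathcal M$ of entropy at least $\log j$. So some ergodic
$\mu\in\mathcal M$ has entropy $\log j$.

Lemma \ref{Cover} and (\ref{Pi}) bound the dimension by
$(\log(j/q))^+/\log\theta$, which is the stated value. If $j>q$, then
$\mu$ gives no mass to the endpoints of $I$. So our set contains
$G_\mu$, and Theorem \ref{Generic} gives equality. The last assertion
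is the case $j=q$. $\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{Lacunary}}\quad The equilibrium
state $\mu_s$ of $sf\circ\Pi$ satisfies
$\int f\circ\Pi\,d\mu_s=P_f'(s)$ and $h(\mu_s)=P_f(s)-sP_f'(s)$. Put
$\Lambda=\max\{P_f(s)-\log q,\ m_f(s)\}$. Applying the variational
principle to each ergodic component, we get for every invariant $\mu$
\begin{equation}\label{var}
 \bar h(\mu)+s\int f\circ\Pi\,d\mu\le\Lambda .
\end{equation}

(i) Here $\Lambda=P_f(s)-\log q$. The upper bound follows from
(\ref{var}) and Lemma \ref{Cover}, with
$\mathcal M=\{\mu:\int f\circ\Pi\,d\mu=P_f'(s)\}$. The lower bound
follows from Theorem \ref{Generic}, since the level set contains
$G_{\mu_s}$. The stated sufficient condition comes from
$P_f(s)\ge\log p+\min sf$.

(ii) Here $m_f(s)=sf(0)$, and we must show that the limit is
$\Lambda-\log\theta$. The sum in the exponent varies by $O(1)$ on
intervals of length $O(\theta^{-n})$. Sort the cylinders of length $n$
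which meet $[0,1]$ into $O(n)$ classes according to the value of this
sum, and apply Lemma \ref{Up} to the class contributing most. Together
with (\ref{var}), this gives the upper bound.

The interval $[0,\theta^{-n}]$ gives the lower bound
$sf(0)-\log\theta$. If $P_f(s)-\log q>sf(0)$, then $h(\mu_s)>\log q$.
The construction used for Theorem \ref{Generic}, started with enough
zeros, then provides at least $\exp(n(h(\mu_s)-\log q)-o(n))$ disjoint
intervals $[z_n\theta^{-n},(z_n+1)\theta^{-n})$ in $[0,1]$ on which the
exponent is $nsP_f'(s)+o(n)$. This gives the lower bound
$P_f(s)-\log p$. $\Box$

\end{document}
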